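# MAXIMAL SUBBUNDLES AND EXTENSIONS OF GENERIC STABLE BUNDLES ON SURFACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. It is shown that on any smooth projective surface, a generic stable bundle of rank at least 3 with large $c_2$ is an extension of a stable bundle by a line subbundle of maximal degree. The maximal degree of a subsheaf of every rank is found up to a bounded error. On $\mathbb{P}^2$ it is found exactly, and is attained by a polystable subbundle with stable quotient.

## 1. Introduction.

Li and Qin [12] proved that a generic stable rank-3 bundle $V$ on $\mathbb{P}^2$ with $c_1=0$ is an extension of a stable rank-2 bundle by a line subbundle of maximal degree. On a rational surface with $H\cdot K_X<0$, they obtained the same conclusion for $V$ or $V^*$. When the extension on $\mathbb{P}^2$ is unique, they deduced that the moduli space is rational. Schofield [17] later showed that every moduli space of stable bundles on $\mathbb{P}^2$ is birational to a space of tuples of $h\times h$ matrices modulo conjugation, where $h=\gcd(r,c_1,\chi)$. Such a space is rational for $h\le 4$ (see [17]) and for $h=5$ [1]. This paper improves the extension theorem, which was motivated by the following problem from [12].

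Question: *Is a generic stable bundle of rank at least 3 on a surface an extension of two stable bundles of smaller ranks?*

As in [12], we look for subbundles of the largest possible degree. We work over $\mathbb{C}$, and stability means slope stability. Let $H$ be an ample divisor on a smooth projective surface $X$, and let $\mathfrak{M}_H(r;c_1,c_2)$ be the moduli space of stable rank-$r$ bundles with determinant $c_1$ and second Chern class $c_2$. Put
$$\mu=\frac{c_1\cdot H}{r},\qquad \Delta=\frac1r\Big(c_2-\frac{r-1}{2r}c_1^2\Big).$$
For $0<s<r$, let $d_s(V)$ be the largest degree of a rank-$s$ subsheaf of $V$, and put $e_s(V)=s\mu-d_s(V)$. A saturated rank-$s$ subsheaf of degree $d_s(V)$ is called *maximal*.

For a generic bundle on a curve of genus $g\ge2$, the number $e_s$ is within 1 of $s(r-s)(g-1)/r$, and the bundle is an extension of stable bundles by a maximal subbundle (see [11, 8, 15]). On a surface the dependence on $s$ turns out to be piecewise linear.

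**Theorem A.** *Fix $X$, $H$, $r\ge3$ and $c_1$. There is a constant $\kappa$ such that for $c_2\gg0$, a generic $V\in\mathfrak{M}_H(r;c_1,c_2)$ has the following properties.*

(i) *For $0<s<r$, we have $\big|\,e_s(V)-\min(s,r-s)\sqrt{2\Delta H^2}\,\big|\le\kappa$.*

(ii) *For $0<s<r$ with $s\ne r/2$, $V$ has a stable rank-$s$ subbundle of degree at least $d_s(V)-\kappa$ whose quotient is a stable bundle.*

(iii) *$V$ has a maximal line subbundle whose quotient is a stable bundle, and*
$$d_1(V)=\max\{L\cdot H \mid L\in \mathrm{Pic}(X),\ L\cdot H<\mu,\ \chi(V\otimes L^{-1})\ge 1-q(X)\}.$$

Now let $X=\mathbb{P}^2$ and let $H$ be a line. Put $P(x)=(x+1)(x+2)/2$, and let $\xi=\sqrt{2\Delta+1/4}-3/2$ be the larger root of $P(x)=\Delta$.

**Theorem B.** *Let $V$ be a generic stable bundle of rank $r\ge3$ on $\mathbb{P}^2$, with any Chern classes.*

(i) *For $0<s<r$, we have $\xi<e_s(V)/\min(s,r-s)\le\xi+2$.*

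(ii) *Assume $\Delta\ge1$, and let $n$ be the least integer with $\mu+n>\xi$. Then $V$ has a maximal subbundle $\mathcal{O}(-n)$ whose quotient is a generic stable bundle.*

Let $\Delta_{s,d}$ be the least discriminant of a semistable sheaf of rank $s$ and degree $d$ on $\mathbb{P}^2$. These numbers are known from [4].

**Theorem C.** *For each $r\ge3$ there is a constant $\Delta_0(r)$ with the following property. Let $V$ be a generic stable rank-$r$ bundle on $\mathbb{P}^2$ with $\Delta\ge\Delta_0(r)$, and let $1\le s\le r/2$.*

(i) *$d_s(V)$ is the largest integer $d<s\mu$ such that*
$$P\Big(\mu-\frac ds\Big)\ \ge\ \Delta+\frac sr+\Big(1-\frac{2s}{r}\Big)\Delta_{s,d}.\tag{1.1}$$

(ii) *There is an exact sequence of bundles $0\to U\to V\to W\to0$ in which $U$ is maximal of rank $s$, $W$ is stable, and $U$ is either stable or a direct sum of copies of one exceptional bundle.*

Since $e_s(V)=e_{r-s}(V^*)$, this determines every $d_s(V)$. By semicontinuity, the generic value is a sharp lower bound for $d_s$ on the whole moduli space. Theorem C fails without a hypothesis on $\Delta$: the constant $\Delta_0(r)$ must grow at least quadratically in $r$ (Remark 3.8).

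For $s=1$ on $\mathbb{P}^2$, our statements follow quickly from [4, 7, 9]; see [14] for rank two, and [3] for maps from exceptional bundles to a generic bundle. That $e_s(V)\to\infty$ with $c_2$ is implicit in the estimates of [6, 13]. To our knowledge, Theorem A and the sharp bounds for $2\le s\le r-2$ are new. We do not determine the exact value of $d_s(V)$ for small $\Delta$. Corollary 3.7 gives the rationality of certain spaces of extensions and recovers the rationality results of [12], but it gives no new rational case of $\mathfrak{M}_H(r;c_1,c_2)$ itself.

## 2. Generic stable bundles as extensions on an arbitrary surface.

Write $K=K_X$, $\nu(A)=c_1(A)/\mathrm{rk}(A)$ and $P(\nu)=\chi(\mathcal{O}_X)+\nu\cdot(\nu-K)/2$. On $\mathbb{P}^2$ this is the polynomial above. The Riemann-Roch formula reads
$$\chi(A,B)=\mathrm{rk}(A)\,\mathrm{rk}(B)\,\big[P(\nu(B)-\nu(A))-\Delta(A)-\Delta(B)\big].$$

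We use the following theorem of Gieseker-Li and O'Grady [6, 13]. For $c_2\gg0$, the moduli space of Gieseker semistable sheaves with invariants $(r,c_1,c_2)$ is nonempty and irreducible, and its generic member is a stable bundle $V$ with $H^2(\mathcal{E}nd_0V)=0$. On $\mathbb{P}^2$, every nonempty $\mathfrak{M}_H(r;c_1,c_2)$ is smooth and irreducible [4]. In this section we assume that $c_2\gg0$ or $X=\mathbb{P}^2$.

In the proofs, a generic bundle is one outside a countable union of proper closed subsets. Saturated subsheaves of degree bounded below form bounded families, so the conclusions of Theorems A, B and C then hold on a dense open subset. Implied constants depend only on $X,H,r,c_1$.

Consider an exact sequence of nonzero torsion free sheaves
$$0\to U\to V\to W\to0\tag{2.1}$$
with $V\in\mathfrak{M}_H(r;c_1,c_2)$. If $\mathrm{rk}(U)\le r/2$, put $G=U$ and $\nu=\nu(V)-\nu(U)$. Otherwise put $G=W$ and $\nu=\nu(W)-\nu(V)$. Let $m=\mathrm{rk}(G)$ and $x=\nu\cdot H>0$. Since $\chi(U,W)=\chi(U,V)-\chi(U,U)=\chi(V,W)-\chi(W,W)$, we have
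$$\chi(U,W)=mr\Big[P(\nu)-\Delta-\frac mr\chi(\mathcal{O}_X)-\Big(1-\frac{2m}r\Big)\Delta(G)\Big].\tag{2.2}$$

Our first lemma adapts the tangent space argument used for curves.

**Lemma 2.3.** *If $V$ is generic, then every sequence (2.1) satisfies*
$$\chi(U,W)\ge \hom(U,W)-\hom(U,W\otimes K)-\hom(U,U\otimes K)-\hom(W,W\otimes K).$$

*Proof.* Take a family of bundles over a smooth variety $S$ which is étale over the moduli space. Its relative Quot scheme is a countable union of smooth locally closed subvarieties. By generic smoothness, each of them is submersive over $S$ at all points above a generic $V$. So $U$ extends along every tangent vector of $S$ at $V$. By [10, Proposition 2.2.7], the composite
$$\mathrm{Ext}^1(V,V)\to\mathrm{Ext}^1(V,W)\to\mathrm{Ext}^1(U,W)$$
vanishes on the trace free part. It also vanishes on $H^1(\mathcal{O}_X)\cdot\mathrm{id}$, so it is zero. The cokernels of the two arrows embed in $\mathrm{Ext}^2(V,U)$ and $\mathrm{Ext}^2(W,W)$ respectively. Hence
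$$\mathrm{ext}^1(U,W)\le\mathrm{ext}^2(W,U)+\mathrm{ext}^2(U,U)+\mathrm{ext}^2(W,W).$$
Now use Serre duality and $\chi\ge\hom-\mathrm{ext}^1$. $\square$

**Lemma 2.4.** *Let $V$ be generic, and assume that $U$ and $W$ in (2.1) are semistable.*

(i) *If $X=\mathbb{P}^2$, then $P(x)\ge\Delta+m/r+(1-2m/r)\Delta(G)>\Delta$.*

(ii) *In general, $P(\nu)\ge\Delta-O(1+x)$ and $x\ge\sqrt{2\Delta H^2}-O(1)$.*

*Proof.* By Bogomolov's inequality, $\Delta(G)\ge0$.

(i) The last two terms in Lemma 2.3 vanish by semistability, and $W\otimes K$ embeds in $W$. So $\chi(U,W)\ge0$, and we apply (2.2).

(ii) Fix $k$ such that $kH$ is very ample and $kH-K$ is effective. Let $A,B$ be semistable of rank at most $r$ with $\mu(A)\le\mu(B)$. For a generic $C\in|kH|$,
$$\hom(A,B\otimes K)\le\hom(A,B(C))\le\hom(A,B)+h^0(A^*\otimes B(C)|_C).$$
By the Grauert-Mülich theorem [10, §3.1], the Harder-Narasimhan slopes of $A|_C$ and $B|_C$ are $k\mu(A)+O(1)$ and $k\mu(B)+O(1)$. So the last term is $O(1+\mu(B)-\mu(A))$.

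Apply this to $(U,W)$, $(U,U)$ and $(W,W)$, noting that $\hom(A,A)\le r^2$ and $\mu(W)-\mu(U)\le2x$. Lemma 2.3 gives $\chi(U,W)\ge-O(1+x)$, and the first inequality follows from (2.2). By the Hodge index theorem,
$$P(\nu)\le\frac{(x-K\cdot H/2)^2}{2H^2}+O(1),$$
which gives the second. $\square$

A maximal subsheaf and its quotient need not be semistable. The next observation gets around this. It extends the comparison of $V$ with $V^*$ in [12, Lemma 2.6] to all ranks. Put $m(t)=\min(t,r-t)$.

**Lemma 2.5.** *Let $V$ be stable, and choose $t$ for which $e_t(V)/m(t)$ is minimal. Let $U$ be a maximal subsheaf of rank $t$. Then $U$ and $W=V/U$ are semistable, and $x=e_t(V)/m(t)$.*

*Proof.* The formula for $x$ follows from the definitions. The function $m(t)/t$ is nonincreasing, and $m(t)/(r-t)$ is nondecreasing. If $U'\subset U$ has rank $t'<t$, then
$$\mu-\mu(U')\ge \frac{x\,m(t')}{t'}\ge \frac{x\,m(t)}t=\mu-\mu(U).$$
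If $W'$ is a quotient of $W$ of rank $r-t'$ with $t<t'<r$, then
$$\mu(W')-\mu\ge \frac{x\,m(t')}{r-t'}\ge \frac{x\,m(t)}{r-t}=\mu(W)-\mu.\quad\square$$

For the rest of this section, $c_2\gg0$. Replacing $H$ by a multiple, we assume that it is very ample. Fix a stable bundle $E$ of rank $r\geq 3$ and determinant $c_1$ with $H^2(\mathcal{E}nd_0E)=0$. By Fujita's vanishing theorem and Castelnuovo-Mumford regularity, there is an $n_0$ such that $E\otimes M$ is globally generated and has no higher cohomology whenever $M-n_0H$ is nef. Call such a line bundle $M$ *positive*.

**Lemma 2.6.** *Let $M$ be positive, let $V$ be generic, and put $\chi=\chi(V\otimes M)$ and $q=q(X)$.*

(i) *If $\chi\ge0$, then $V\otimes M$ has no higher cohomology.*

(ii) *If $\chi\le-q$, then $H^0(V\otimes M')=0$ for every $M'$ algebraically equivalent to $M$.*

(iii) *If $\chi>-q$, then $V\otimes M'$ has a nowhere vanishing section for some such $M'$.*

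*Proof.* Choose $c_2-c_2(E)$ generic points $p_i$ and generic surjections $\varphi_i:E\to\mathbb{C}_{p_i}$. Their common kernel $V'$ is a stable sheaf in the irreducible moduli space containing $V$. Each $\varphi_i$ imposes one new condition on the sections of $E\otimes M$, as long as any remain. So (i) holds for $V'$, hence for $V$.

Let $Y$ be the projective bundle, over the component of $\mathrm{Pic}(X)$ containing $M$, of pairs $(M',[\sigma])$ with $0\ne\sigma\in H^0(E\otimes M')$. There is a line bundle $\mathcal{M}$ on $X\times Y$ and a universal section of $E\otimes\mathcal{M}$. A surjection $\varphi:E\to\mathbb{C}_p$ defines a divisor $\varphi(\sigma)=0$ of the line bundle $\mathcal{M}|_{p\times Y}$. These divisors have no common point.

Moreover, each of them meets every complete curve $\Gamma\subset Y$. Otherwise $\mathcal{M}|_{p\times\Gamma}$ would have degree zero. It has a nonzero section for generic $p$, so it would be trivial for all $p$. Then $\mathcal{M}|_{X\times\Gamma}$ and the universal section would be pulled back from $X$, and $\Gamma$ would be a point.

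Therefore the set $Y'$ of pairs with $\sigma\in H^0(V'\otimes M')$ is empty if $\chi\le-q$, and is nonempty of pure dimension $\chi+q-1$ otherwise. Semicontinuity and the properness of $\mathrm{Pic}^0(X)$ give (ii).

Assume $\chi>-q$. As $r\ge3$, the sections of $E\otimes M'$ having a zero form a proper closed subset of $Y$. It meets $Y'$ in smaller dimension, so we can pick $y\in Y'$ outside it. Let $S$ be the base of a versal deformation of $V'$ with fixed determinant. Since $H^2(\mathcal{E}nd_0E)=0$, $S$ is smooth and its tangent space surjects onto $H^0(\mathcal{E}xt^1(V',V'))$.

Form the space of triples $(t,M',[\sigma])$ with $t\in S$ and $0\neq\sigma\in H^0(V_t\otimes M')$. Locally, the cohomology of $V_t\otimes M'$ is computed by a two-term complex of vector bundles. So a component $S'$ through $y$ has dimension at least $\dim S+\dim Y'$. Hence, near $y$, it dominates $S$ with equidimensional fibers.

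Near $(p_i,y)$, the universal sheaf is the cokernel of a map $(g_0,\dots,g_r):\mathcal{O}\to\mathcal{O}^{r+1}$. We may take $\sigma$ to be the image of the first basis vector, since it is nonzero in the fiber of $E$. By the surjectivity above, the locus where the universal sheaf is not locally free has codimension $r+1$ in $X\times S$, hence also in $X\times S'$. This locus is $g_0=\dots=g_r=0$. So $g_1=\dots=g_r=0$ has codimension $r\ge3$ near $(p_i,y)$, and does not dominate $S'$. Off these loci, $\sigma$ defines a subbundle in a neighborhood of $X\times y$. This proves (iii). $\square$

*Proof of Theorem A.* Put $\lambda=\sqrt{2\Delta H^2}$.

(i) By Lemma 2.5 and Lemma 2.4 (ii),
$$e_t(V)\ge m(t)\lambda-O(1)\qquad(0<t<r).\tag{2.7}$$
By Riemann-Roch, $\chi(V(nH))>0$ once $nH^2\ge\lambda+O(1)$. By Lemma 2.6 (i) and Castelnuovo-Mumford regularity, $V(nH)$ is globally generated for some $n$ with $nH^2=\lambda+O(1)$.

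For $s\le r/2$, fix a stable rank-$s$ bundle $U_0$ with $U_0^*$ globally generated. A generic map $U_0(-nH)\to V$ drops rank in codimension $r-s+1\ge3$, so it defines a subbundle. Thus $e_s(V)\le s\lambda+O(1)$. For $s>r/2$, apply this to $V^*$.

(ii) By duality, assume $s<r/2$. It suffices to show that $W=V/U$ is stable for any saturated rank-$s$ subsheaf $U$ with $s\mu-\deg U\le s\lambda+O(1)$. Let $W'$ be a quotient of $W$ of rank $r-t$ with $s<t<r$. By (2.7),
$$\mu(W')-\mu(W)\ge\Big(\frac{m(t)}{r-t}-\frac s{r-s}\Big)\lambda-O(1).$$
The coefficient of $\lambda$ is positive, so $W$ is stable for $c_2\gg0$.

(iii) Suppose that a line bundle $L$ and the class $\nu=\nu(V)-L$ satisfy
$$\nu\cdot H=\lambda+O(1),\qquad P(\nu)\ge\Delta-O(\lambda).\tag{2.8}$$
Then the component $\eta$ of $\nu-K/2$ orthogonal to $H$ has $-\eta^2=O(\lambda)$. By the Hodge index theorem, $-L=(\lambda/H^2)H+O(\sqrt\lambda)$ numerically. So $L^{-1}$ is positive for $c_2\gg0$.

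A maximal line subsheaf $L$ of $V$ has stable quotient, by the proof of (ii). By (i) and Lemma 2.4 (ii), it satisfies (2.8). So $\chi(V\otimes L^{-1})\ge1-q$ by Lemma 2.6 (ii).

Conversely, let $L$ attain the maximum in the statement. Then $P(\nu)\ge\Delta-O(1)$, so $\nu\cdot H\ge\lambda-O(1)$ by the Hodge index theorem. Also $\nu\cdot H\le\lambda+O(1)$, since $\mathcal{O}_X(-nH)$ is a competitor. Thus (2.8) holds. By Lemma 2.6 (iii), $V$ has a line subbundle algebraically equivalent to $L$. It is maximal by the previous paragraph, so its quotient is stable. $\square$

**Remark 2.9.** Suppose $\mathrm{Pic}(X)=\mathbb{Z}H$. For $n\gg0$, choose $c_2$ so that $\chi(V(nH))=1$. By Lemma 2.6 (i), the extension in Theorem A (iii) is then unique. So canonical extensions like those of [12] also occur on surfaces of general type.

## 3. Maximal subbundles of generic stable bundles on $\mathbb{P}^2$.

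In this section $X=\mathbb{P}^2$, and a class means an element of the Grothendieck group. We use three known results.

(a) (Drézet-Le Potier [4].) There is a function $\delta:\mathbb{Q}\to(1/2,1]$ such that a Gieseker stable sheaf of slope $y$ either is exceptional or has $\Delta\ge\delta(y)$. An exceptional bundle is stable and rigid, has $\Delta<1/2$, and is determined by its slope, whose denominator is its rank. Every class of rank at least 2 and slope $y$ with $\Delta\ge\delta(y)$ contains a stable bundle.

(b) (Hirschowitz-Laszlo [9].) A torsion free sheaf $F$ is called *prioritary* if $\mathrm{Hom}(F,F(-2))=0$. The stack of prioritary sheaves of a given class is smooth and irreducible, if nonempty.

(c) (Göttsche-Hirschowitz [7].) A generic stable bundle of rank at least 2 has at most one nonzero cohomology group.

A semistable sheaf has a filtration with Gieseker stable factors of the same slope, and its discriminant is a weighted average of theirs. Hence (a) shows that $\Delta_{s,d}\le2$. It also shows that $\Delta_{s,d}$ is attained by a stable bundle or by a direct sum of copies of an exceptional bundle.

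**Lemma 3.1.** *Let $U,W$ be semistable bundles of classes $u,w$ with $\mu(U)<\mu(W)$, and assume*
$$\mathrm{Ext}^1(U,W)=0,\qquad \mathrm{Hom}(U,W(-2))=0.\tag{3.2}$$
*Then a generic prioritary sheaf of class $u+w$ is an extension of a generic deformation of $W$ by a generic deformation of $U$.*

*Proof.* By (b), the pairs satisfying the hypotheses form an irreducible stack. For each pair, $\mathrm{Hom}(W,U)=\mathrm{Ext}^2(W,U)=0$. So the extensions $0\to U\to V\to W\to0$ form a vector bundle $\mathcal{E}$ over this stack. Each $V$ is prioritary, since $\mathrm{Hom}(A,B(-2))=0$ for $A,B\in\{U,W\}$. As $\mathrm{Ext}^1(U,W)=0$, the map from $\mathcal{E}$ to the stack of prioritary sheaves is smooth [10, §2.2]. It is dominant by (b). $\square$

*Proof of Theorem B.* Let $n$ be the least integer with $\mu+n>\xi$. Then $\chi(V(n))=r(P(\mu+n)-\Delta)>0$.

(i) The lower bound follows from Lemma 2.5 and Lemma 2.4 (i). By (c) and stability, $H^1(V(n))=H^2(V(n-1))=0$. So $V(n+1)$ is globally generated, and $V$ contains $\mathcal{O}(-n-1)^s$. Hence $e_s(V)\le s(\xi+2)$. The same argument for $V^*$ gives $e_s(V)\le(r-s)(\xi+2)$.

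(ii) Here $\xi\ge0$, so $\mu+n>0$ and $\chi(V(n-1))\le0$. By (c), $d_1(V)=-n$. The class $w=[V]-[\mathcal{O}(-n)]$ satisfies
$$(r-1)\Delta(w)=r\Delta+\frac{r(\mu+n)^2}{2(r-1)},$$
so $\Delta(w)>1$. By (a), there is a generic stable bundle $W$ of class $w$. We have $\chi(W(n))\ge0$ and $\chi(W(n-1))\le0$. Thus $H^1(W(n))=H^0(W(n-1))=0$ by (c), and Lemma 3.1 applies. $\square$

To treat higher ranks we need a replacement for (c). The cohomology of a generic tensor product was computed in [2], under a divisibility assumption on one class that our classes need not satisfy. We argue instead by degenerating $W$ to a sheaf with torsion along a curve. Step 1 below is a variant of Faltings' construction of orthogonal bundles [5].

**Proposition 3.3.** *Let $U$ be a stable bundle of rank $s$ and slope $y$, and let $t\ge2$. Let $w$ be a class of rank $t$ such that*
$$0\le\chi(U,w)\le\tfrac34\,s\deg w.$$
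*If $\deg w$ is sufficiently large in terms of $U$ and $t$, then some stable bundle $W$ of class $w$ satisfies (3.2).*

*Proof.* Let $a$ be the integer with $y-1\le a<y$. Choose a line $\ell$ and an integer $b\le a$ with $\mathrm{Hom}(U,\mathcal{O}_\ell(b))=0$. By the Mehta-Ramanathan theorem, there is a smooth curve $C$ of large degree $k$ and genus $g\ge2$ such that $U_C=U|_C$ is stable and
$$H^1(U^*(a+k))=H^1(U^*\otimes\mathcal{O}_\ell(b+k))=0.$$
Write $\deg w-ta=k\rho+j$ with $0\le j<k$, and put
$$A=\mathcal{O}(a)^t\oplus\mathcal{O}_\ell(b)^j.$$
Then $\mathrm{Hom}(U,A)=\mathrm{Ext}^2(U,A)=\mathrm{Ext}^1(U(-k),A)=0$. Put $\alpha=\mathrm{ext}^1(U,A)$. There are finitely many values of $j$, so we may regard $A$ as fixed.

**Step 1: Bundles on $C$.** Let $T$ be a generic bundle of rank $\rho'$ on $C$. Then
$$\chi(U,T)=s\rho'\big(\mu(T)-ky-g+1\big).$$
By Lange [11], a subsheaf $I\subset T$ of rank $i$ has $\mu(I)\le\mu(T)-(1-i/\rho')(g-1)$. Equivalently,
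$$\mu(I)\le ky+\frac{\chi(U,T)}{s\rho'}+\frac{i(g-1)}{\rho'}.\tag{3.4}$$
Slopes of sheaves of bounded rank form a discrete set. So there is a $\rho_0>\alpha+s$ such that, whenever $\rho'\ge\rho_0$ and $0\le\chi(U,T)<\alpha+s$,
$$\mu(I)\le ky\quad\text{for all nonzero } I\subset T \text{ of rank at most } (\alpha+s)s+1.\tag{3.5}$$

In this range we claim that $\mathrm{Ext}^1(U,T)=0$. This is clear if $\mathrm{Hom}(U,T)=0$. Otherwise take a nonzero map $\sigma:U_C\to T$. It is injective by (3.5) and the stability of $U_C$. So it induces a surjection $\mathrm{Ext}^1_C(T,T)\to\mathrm{Ext}^1_C(U_C,T)$. This map is zero, because $\sigma$ extends to every first order deformation of the generic bundle $T$. The claim follows.

Enlarging $T$ by a torsion sheaf of length one raises $\chi(U,T)$ by $s$ and preserves the vanishing. So $\mathrm{Ext}^1(U,T)=0$ for every generic $T$ of rank at least $\rho_0$ with $\chi(U,T)\ge0$.

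**Step 2: A sheaf of class $w$.** Write $\rho=\rho_1+\rho_2$ with $\rho_0\le\rho_1<\rho_0+s$ and $s\mid\rho_2$. Choose a generic bundle $T_1$ of rank $\rho_1$ on $C$ such that $\beta=\chi(U,T_1)$ satisfies $\alpha\le\beta<\alpha+s$. Then choose a generic bundle $T_2$ of rank $\rho_2$ on $C$ with
$$w=[A]+[T_1]+[T_2].$$
The number $\chi(U,T_2)=\chi(U,w)+\alpha-\beta$ is divisible by $s$ and exceeds $-s$. So it is nonnegative, and $\mathrm{Ext}^1(U,T_i)=0$ for $i=1,2$.

Consider the evaluation map $U_C^{\beta}=U_C\otimes\mathrm{Hom}(U,T_1)\to T_1$. By (3.5), its kernel is a direct sum of copies of $U_C$, and is therefore zero. Let $R$ be its cokernel. Applying (3.5) to preimages in $T_1$, we see that $R$ is locally free on $C$ and does not contain $\mathcal{O}_C(a+3)$. Thus $\mathrm{Ext}^2(R,A)=\mathrm{Hom}(A(3),R)^*=0$. Together with $\mathrm{Ext}^1(U(-k),A)=0$, this shows that both maps
$$\mathrm{Ext}^1(T_1,A)\to\mathrm{Ext}^1(U_C^\beta,A)\to\mathrm{Ext}^1(U^\beta,A)$$
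are surjective. Since $\beta\ge\alpha$, there is an extension $0\to A\to B\to T_1\to0$ whose connecting map $\mathrm{Hom}(U,T_1)\to\mathrm{Ext}^1(U,A)$ is surjective. The sheaf $W_0=B\oplus T_2$ has class $w$, and $\mathrm{Ext}^1(U,W_0)=0$.

**Step 3: Deformation to a stable bundle.** We claim that
$$\mathrm{Hom}(U,W_0(-2))=\mathrm{Hom}(W_0,W_0(-2))=0.\tag{3.6}$$
It suffices to check this on the factors $\mathcal{O}(a)$, $\mathcal{O}_\ell(b)$, $T_1$, $T_2$. As $\deg w\to\infty$, the hypothesis gives $\chi(U,T_2)/(s\rho_2)\le3k/4+o(1)$. By (3.4) and (3.5), subsheaves of $T_i$ of rank at most $s$ have slope less than $k(y+1)$. So there are no nonzero maps from $U(2)$ or $\mathcal{O}(a+2)$ to $T_i$. The $T_i$ are semistable and their slopes differ by less than $2k$, so $\mathrm{Hom}(T_i,T_{i'}(-2))=0$. The remaining cases follow from the choice of $a$ and $b$, and by comparing supports.

The sheaf $W_0$ has no zero-dimensional torsion. By (3.6) and Serre duality, $\mathrm{Ext}^2(W_0,W_0(-1))=\mathrm{Ext}^2(W_0,W_0)=0$. So its deformations are unobstructed, and for a generic line $\Lambda$ the map
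$$\mathrm{Ext}^1(W_0,W_0)\to\mathrm{Ext}^1_\Lambda(W_0|_\Lambda,W_0|_\Lambda)$$
is surjective. A generic coherent sheaf of positive rank on $\Lambda$ is locally free. Hence a generic deformation $W$ of $W_0$ is locally free along $\Lambda$, and its torsion has finite support. The absence of zero-dimensional torsion is an open condition, so $W$ is torsion free.

By semicontinuity, $W$ is prioritary and satisfies (3.2). By Riemann-Roch and the upper bound on $\chi(U,w)$, we have $\Delta(w)>1$ for large $\deg w$. So $W$ is a stable bundle by (a) and (b). $\square$

*Proof of Theorem C.* The right side of (1.1) lies strictly between $\Delta$ and $\Delta+2$.

First we show that $d=d_s(V)$ satisfies (1.1). Put $x=\mu-d/s$, so that $x>\xi$ by Theorem B (i). We may assume that $P(x)<\Delta+2$. Then $x-\xi<2/(\xi+3/2)<1/r^2$ for large $\Delta$. Let $U$ be maximal of rank $s$, and let $W=V/U$. By Theorem B (i), every nonzero $U'\subset U$ satisfies
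$$\mu(U')<\mu-\xi<\mu(U)+\frac1{r^2},$$
and every quotient $W'$ of $W$ of positive rank satisfies
$$\mu(W')>\mu+\frac{s\,\xi}{r-s}>\mu(W)-\frac1{r^2}.$$
Distinct fractions with denominators at most $r$ differ by at least $1/r^2$. So $U$ and $W$ are semistable. Since $\Delta(U)\ge\Delta_{s,d}$, Lemma 2.4 (i) gives (1.1).

Next let $d<s\mu$ be the largest integer satisfying (1.1). It remains to construct the sequence in (ii) with $\deg U=d$. For $s=1$ this is Theorem B (ii), so let $s\ge2$. After twisting $V$, we may assume $0\le d<s$. For each of the finitely many pairs $(s,d)$, fix a bundle $U=U_0^{\oplus j}$ of rank $s$, degree $d$ and discriminant $\Delta_{s,d}$. Here $U_0$ is stable, and is exceptional if $j>1$.

Put $w=[V]-[U]$ and $x=\mu-d/s$. By (1.1) and (2.2), $\chi(U,w)\ge0$ and $x>\xi$. Since $d+1$ fails (1.1), we have $P(x-1/s)<\Delta+2$. So, with constants depending only on $r$,
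$$\chi(U,w)\le sr\big(P(x)-P(x-1/s)+2\big)=rx+O(1)=\deg w+O(1).$$
As $s\ge2$, it follows that $0\le\chi(U_0,w)\le\frac34\mathrm{rk}(U_0)\deg w$ for large $\Delta$. Proposition 3.3, applied to $U_0$, gives a stable bundle $W$ of class $w$ satisfying (3.2). Lemma 3.1 now gives the sequence, since stability is open and $U$ is rigid when $j>1$. $\square$

Finally, we apply Schofield's results to these extensions. In the situation of Theorem B (ii) or Theorem C (ii), let $\mathfrak{N}$ be the moduli space of the pairs $U\subset V$ in the irreducible family $\mathcal{E}$ of Lemma 3.1 for which $V$ is stable. It dominates $\mathfrak{M}_H(r;c_1,c_2)$.

**Corollary 3.7.** *If $\mathrm{rk}(U)\le5$, then $\mathfrak{N}$ is rational, whatever the rank of $V$.*

*Proof.* Let $h_1,h_2$ be the largest integers dividing the classes $u,w$. By the matrix normal form of [17], the generic bundles $U$ and $W$ are parametrized $GL_{h_i}$-equivariantly by tuples of $h_i\times h_i$ matrices. Orbits correspond to isomorphism classes, stabilizers correspond to automorphism groups, and scalars act with weight one. For a sum of copies of an exceptional bundle, take the empty tuple.

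The spaces $\mathrm{Ext}^1(W,U)$ form an equivariant bundle of weight $(1,-1)$ and rank $-\chi(w,u)=Nh_1h_2$ for some integer $N$. By Hilbert's Theorem 90, as in [16, Lemma 3.1], it is equivariantly isomorphic to $\mathrm{Hom}(\mathbb{C}^{h_2},\mathbb{C}^{h_1})^N$ over a dense open set. So $\mathfrak{N}$ is birational to a moduli space of representations of dimension $(h_1,h_2)$ of a two-vertex quiver. This dimension vector is a Schur root because $V$ is simple.

By [16, Theorem 6.3], $\mathfrak{N}$ is birational to a space of tuples of $h\times h$ matrices modulo conjugation, where $h=\gcd(h_1,h_2)\le5$. It is therefore rational [17, 1]. $\square$

If $U=\mathcal{O}(-n)$ and $\chi(V(n))=1$, then $\mathfrak{N}$ is birational to $\mathfrak{M}_H(r;c_1,c_2)$. For $r=3$, applied to $V$ or $V^*$, this is the situation of Theorems A and B of [12].

**Remark 3.8.** Let $\mu$ be a positive integer, and put $s=4(\mu+2)$ and $r=4s$. Let $V$ be a generic stable bundle of rank $r$ and slope $\mu$ with $\chi(V)=s-1$. Then $\Delta=P(\mu)-(s-1)/r$, which is asymptotic to $r^2/512$.

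Apply Theorem B (ii) $s$ times, each time to the previous quotient. This gives a rank-$s$ subbundle of $V$ with factors $\mathcal{O},\dots,\mathcal{O},\mathcal{O}(-1)$, so $d_s(V)\ge-1$.

On the other hand, (1.1) fails for all $-1\le d<s\mu$. For $d\ge0$, we have $P(\mu-d/s)-\Delta<s/r$. For $d=-1$, we have $P(\mu+1/s)-\Delta<1/2$, while $s/r+(1-2s/r)\Delta_{s,-1}>1/2$. Indeed, $\chi(E,E)=1$ forces the rank of an exceptional bundle $E$ to divide $c_1(E)^2+1$, so $\Delta_{s,-1}>1/2$ by (a). Hence $\Delta_0(r)$ cannot be taken to be $o(r^2)$.
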